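\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{Epidemics observed through their removal times:\\ permanents and inference in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the stochastic SIR epidemic in a population of size $N$, with an arbitrary density for the infectious period, when only the removal times are observed. The likelihood of such data is an integral over all hidden infection times and is generally regarded as intractable.

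We show that it can be approximated to relative error $\eps$, and that the hidden history can be sampled within total variation distance $\eps$, in time polynomial in $N$ and $1/\eps$. For a fixed contact rate and bounded infectious periods, this holds for every data set. For infectious periods with finite mean, it holds for all data outside a set of vanishing probability, and the degree of the polynomial depends only on the basic reproduction number. When the contact rate is unrestricted, the approximation problem is NP-hard.

The starting point is an identity for splitting trees with arbitrary lifetimes and age-dependent detection: the joint law of all detection times and of the number of undetected infectives is given by a single permanent. The passage to a finite population uses the monotone column permanent theorem and a general method for dominating a quadratic tilt of a measure by polynomially many linear tilts.
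\end{abstract}

\noindent{\small Keywords: SIR epidemic; splitting tree; contour process; scale function; likelihood; permanent; real-rooted polynomial; randomised approximation.}

\section{Introduction}

Take a closed population of $N\ge2$ individuals, one of whom is infected at time $0$. An infective infects each susceptible at rate $\beta$ throughout an infectious period, and is then removed. Infectious periods are independent copies of a variable $\zeta$ with an arbitrary density $f$. This is the standard \emph{SIR epidemic} \cite{AB}, with basic reproduction number $\mathcal R_0:=\beta N\,\EE(\zeta)$. If $\beta=b/N$ and $N$ is large, its early phase is close to a \emph{splitting tree}, the branching process with birth rate $b$ and lifetimes distributed as $\zeta$.

Infections are not seen. The data are the removal times up to some time $T$, at which the epidemic may or may not be over. Inference rests on two objects: the \emph{likelihood} $L$ of the data, and the \emph{posterior law} $\Pi$ of the infection times. The latter contains the law of the number of current infectives and of their ages.

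For splitting trees, Lambert and Trapman \cite{LT}, following Trapman and Bootsma \cite{TB}, described the outbreak completely at the first detection and derived estimators from this description. Lambert, Alexander and Stadler \cite{LAS} obtained the likelihood of any number of detections when the genealogy of the detected cases is also known. Without the genealogy, Ball and Neal found the conditional law of the population size for exponential \cite{BN1} and phase-type \cite{BN2} lifetimes. In a finite population with exponential infectious periods, the Markov property allows exact filtering \cite{FM}. For general $f$, the likelihood is considered intractable \cite{SKO,TT}. One uses either Markov chain Monte Carlo on the infection times \cite{GR,OR}, or approximations of the likelihood \cite{SKO}. We know of no earlier method for general $f$ with a guarantee on both accuracy and polynomial running time.

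Our main result, Theorem \ref{thm:main}, provides such a method. Call
$$
A:=\beta\int_0^T I(s)\,ds
$$
the \emph{infection pressure}, where $I(s)$ is the number of infectives. For any integer $\rho\ge1$, our algorithm makes $(N\rho)^{O(\rho)}\eps^{-O(1)}$ operations. It returns $L$ with relative error at most $\eps+\Pi(A>\rho)$, and a sample within the same distance of $\Pi$. If $\zeta\le\zeta^*$ and $\rho\ge\beta N\zeta^*$, the term $\Pi(A>\rho)$ is zero for all data. For fixed $b$ and $f$, it tends to zero in probability as soon as $\rho>\mathcal R_0$. No regularity of $f$ is needed. We also prove that a cost polynomial in $\rho$ is impossible unless $\mathrm{NP}\subset\mathrm{BPP}$. For splitting trees we allow cases to go undetected, and we get a closed formula which extends the law of the population size found in \cite{LT} from one detection to any number of them.

Two deep results on permanents \cite{BHVW,JSV} are used as black boxes. The exponents we obtain are large, so the theorem settles a question of complexity and is not yet a practical procedure. Latent periods, and undetected removals in a finite population, are not covered.

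\section{Splitting trees, epidemics and permanents}

\paragraph{Splitting trees.} Each life ends either by a detection or unnoticed. Let $f_+$ be the sub-probability density of the lifetime in the first case, $\mu_-$ its sub-probability law in the second, and $\bar F(u):=\PP(\zeta>u)$. The model of \cite{LT} has natural lifetime law $\mu$ and detection clocks of rate $\delta$. If detected cases are isolated, it corresponds to
\begin{equation}\label{clocks}
\bar F(u)=e^{-\delta u}\mu((u,\infty]),\qquad f_+=\delta\bar F,\qquad \mu_-(du)=e^{-\delta u}\mu(du).
\end{equation}

By \cite[Theorem 4.3]{L}, the contour of the tree truncated at $T$ is a Markov process. It starts with a jump from $0$, decreases at unit speed, jumps at rate $b$ by amounts distributed as $\zeta$, is put back at $T$ when it jumps over $T$, and stops on hitting $0$. Each jump is one individual, and the jumps over $T$ are the individuals alive at $T$. As in \cite{LAS}, mark the jumps whose life ends by a detection. The detection times up to $T$ are then the landing points in $(0,T]$ of the marked jumps.

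Start the contour at $x\in(0,T]$, and stop it when it hits $0$, makes a marked jump or jumps over $T$. Let $W$ be the scale function with Laplace transform $\lambda\mapsto(\lambda-b+b\int e^{-\lambda u}\mu_-(du))^{-1}$. The two-sided exit and resolvent formulae \cite{B}, in the form used in \cite{LAS}, say that the stopped path ends at $0$ with probability $e(x)$ and has expected occupation density $u(x,\cdot)$, where
\begin{equation}\label{resolvent}
e(x):=\frac{W(T-x)}{W(T)},\qquad u(x,y):=e(x)W(y)-\indic{y>x}W(y-x).
\end{equation}
By the compensation formula, it ends with a detection in $dt$ with probability $H(x,t)\,dt$, and with a jump over $T$ with probability $a(x)$, where
$$
H(x,t):=b\int_0^t u(x,y)f_+(t-y)\,dy,\qquad a(x):=b\int_0^Tu(x,y)\bar F(T-y)\,dy .
$$
We write $x=\varnothing$ when the path begins with the initial jump. With integrals over $(0,T]$,
$$
e(\varnothing)=\int e\,d\mu_-,\qquad H(\varnothing,t)=f_+(t)+\int H(\cdot,t)\,d\mu_-,\qquad a(\varnothing)=\bar F(T)+\int a\,d\mu_- .
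$$

\paragraph{The SIR epidemic.} Here all removals are observed, at times $0<t_1<\dots<t_n\le T$. Write $S(s)$, $I(s)$, $R(s)$ for the numbers of susceptible, infective and removed individuals. Suppose that $I(T)=k$, so that $d:=n+k\in\{1,\dots,N\}$ individuals have been infected. Label the removed ones by order of removal, label the others $n+1,\dots,d$, and put $t_j:=T$ for $j>n$. Set $T_k:=T$ if $k\ge1$ and $T_0:=t_n$. For $0\le\tau<t_j$ let
$$
f_j(\tau):=f(t_j-\tau)\quad(j\le n),\qquad f_j(\tau):=\bar F(T-\tau)\quad (j>n),
$$
and let $f_j$ vanish elsewhere. A \emph{history} consists of a \emph{component} $\kappa=(k,j_0)$, where $j_0\le d$ is the label of the initial case, and of the infection times $(\tau_j)_{j\ne j_0}$. There are at most $N^2$ components. Multiplying the rates of all events by the probability that no other occurs gives the usual joint density of history and data (see e.g.\ \cite{OR,SKO}),
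\begin{equation}\label{complete}
\Lambda(\kappa,d\tau):=c_\kappa\,\exp\Big(-\beta\int_0^{T_k}S(s)I(s)\,ds\Big)\prod_{j\ne j_0}I(\tau_j-)\,f_j(\tau_j)\,d\tau_j,
\end{equation}
where $c_\kappa:=\beta^{d-1}(N-1)!\,f_{j_0}(0)/((N-d)!\,k!)$. The likelihood $L$ is the total mass of $\Lambda$. We assume $L>0$, and then $\Pi=\Lambda/L$.

\paragraph{Permanents.} The permanent of a square matrix $M$ is $\per M:=\sum_\sigma\prod_iM_{i\sigma(i)}$, the sum being over all permutations. We use the following two theorems.
\begin{description}
\item[(BHVW)] If the columns of a real square matrix $M$ are nondecreasing, then the polynomial $z\mapsto\per(z+M_{ij})$ has only real roots \cite{BHVW}.
\item[(JSV)] A randomised algorithm computes the permanent of a non-negative $d\times d$ matrix within a factor $e^{\pm\eta}$, with failure probability at most $\eta'$, in a number of operations polynomial in $d$, $1/\eta$ and $\log(1/\eta')$ \cite[Theorem 1.1 and Section 7]{JSV}.
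\end{description}
Except in Section 5, an \emph{operation} is an arithmetic operation or a comparison of real numbers, an evaluation of $\exp$, $\log$, $f$, $\bar F$ or a primitive of $\bar F$, or a draw from a density proportional to $1$, $f$ or $\bar F$ on an interval.

\medskip
Section 3 contains the structural results: the formula for splitting trees (Theorem \ref{thm:tree}), its counterpart in a finite population, and the domination theorem (Theorem \ref{thm:dom}). Section 4 turns them into algorithms, and a reader who only wants the conclusion can go to Theorem \ref{thm:main}. Section 5 proves hardness for large pressure.

\subsection{Intuition for the algorithm}

The product of the $I(\tau_j-)$ in \eqref{complete} evaluates the hidden path at hidden times. But the path crosses each level as often upwards as downwards, so the same product can be read at the \emph{observed} times. In that form it counts the ways of matching each removal with an earlier infection, which makes it a permanent.

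Next, $-SI=-(N-R)I+I^2$, where $R$ is known. The linear term only changes the weight of each infection time and preserves the permanent. The difficulty lies in the factor $\exp(\beta\int I^2)$, which is typically exponentially large in $N$. If we replace $I^2$ by its tangent at a trial curve $c$, the weight of a history is multiplied by $\exp(-\beta\int(I-c)^2)$. We therefore look for a polynomially long list of linear weights which together account for every history.

The list is produced by random guessing. Fix a history and a current linear weight. If the mean curve under this weight is close to the history, we take the tangent there. If not, the two curves differ at many times, and a concentration inequality shows that tilting at one such time makes the history much more likely. Halving the remaining error takes $O(\rho)$ bits of luck. About $\log(N\rho)$ halvings suffice, so blind guessing succeeds with probability $(N\rho)^{-O(\rho)}$.

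\section{Main general results}

\subsection{The splitting tree given all its detection times}

Note that $a(T)\le1-e(T)<1$. For $z\in[0,1]$, set $\xi(z):=z/(1-za(T))$ and
\begin{equation}\label{Hz}
e_z(x):=e(x)+\xi(z)a(x)e(T),\qquad H_z(x,t):=H(x,t)+\xi(z)a(x)H(T,t).
\end{equation}

\begin{thm}\label{thm:tree}
Let $I(T)$ be the number of individuals alive at $T$ in the splitting tree. For $0<t_1<\dots<t_n\le T$, and with $t_0:=\varnothing$,
$$
\EE\big(z^{I(T)};\ \text{the detections up to $T$ are in }dt_1,\dots,dt_n\big)
=e_z(t_n)\,\per\big(H_z(t_{i-1},t_j)\big)_{1\le i,j\le n}\,dt_1\cdots dt_n .
$$
\end{thm}

\begin{proof}
Give weight $z$ to each jump over $T$ and sum over the number of such jumps. From level $x$, the next detection met by the contour then has weighted density $H_z(x,\cdot)$, and the event that there is none has weight $e_z(x)$. By the strong Markov property, the required density is
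\begin{equation}\label{paths}
\sum_\sigma H_z(t_0,t_{\sigma(1)})\,H_z(t_{\sigma(1)},t_{\sigma(2)})\cdots H_z(t_{\sigma(n-1)},t_{\sigma(n)})\,e_z(t_{\sigma(n)}),
\end{equation}
where $\sigma$ is the order in which the contour meets the detections. Put $c(t):=b\int_0^tW(y)f_+(t-y)\,dy$. By \eqref{resolvent}, $H(x,t)=e(x)c(t)$ for $x\ge t$, and hence
\begin{equation}\label{rankone}
H_z(x,t)=e_z(x)\,c(t)\qquad t\le x\le T.
\end{equation}

We now apply Foata's correspondence between words and cycles \cite{FS}. Cut the word $\sigma(1)\cdots\sigma(n)$ after each letter that exceeds all letters to its right. This gives blocks $B_0,\dots,B_p$. Their last letters satisfy $n=m_0>\dots>m_p$, and $m_i$ is the largest letter of $B_i$. Let $b_i$ be the first letter of $B_i$. Since $b_i\le m_i<m_{i-1}$ for $i\ge1$, \eqref{rankone} gives
$$
e_z(t_{m_p})\prod_{i=1}^pH_z(t_{m_{i-1}},t_{b_i})=e_z(t_n)\prod_{i=1}^pH_z(t_{m_i},t_{b_i}).
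$$
The term of $\sigma$ in \eqref{paths} is therefore $e_z(t_n)\prod_{i=0}^{n-1}H_z(t_i,t_{\varphi(i)})$, where the bijection $\varphi:\{0,\dots,n-1\}\to\{1,\dots,n\}$ runs from $0$ along $B_0$ and has cycles $B_1,\dots,B_p$. Every bijection between these sets consists of a path from $0$ to $n$ and of cycles. Writing each cycle with its maximum last, in decreasing order of maxima, shows that it comes from exactly one $\sigma$.
\end{proof}

\begin{rem}
In the case \eqref{clocks}, take $n=1$ and $t_1=T$. Then $H(\cdot,T)=\delta a(\cdot)$, and the density is $\delta a(\varnothing)e(T)(1-za(T))^{-2}$. Counting the detected case, the population size is thus a size-biased geometric variable. This is the conditional law given the first detection time obtained in \cite[Section 4.3]{LT}.
\end{rem}

\subsection{The finite population in terms of permanents}\label{sub:finite}

We return to the SIR epidemic and fix a component $\kappa$. In the matrices below, the rows are $m=1,\dots,d-1$ and the columns are the labels $j\ne j_0$. An empty permanent equals $1$.

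\begin{lem}\label{lem:cross}
Let the $\tau_j\in(0,t_j)$ be distinct from each other and from the removal times, and set $C(s):=\#\{j\ne j_0:\tau_j\le s\}$. Then
$$
\prod_{j\ne j_0}I(\tau_j-)=\prod_{m=1}^{d-1}\big(1+C(t_m)-m\big)=\per\big(\indic{\tau_j\le t_m}\big).
$$
If this number is not zero, then $I\ge1$ on $[0,T_k)$.
\end{lem}

\begin{proof}
Extend the path of $I$ by $k$ downward steps at time $T$. We get a non-negative walk from $1$ to $0$ with $d-1$ upward and $d$ downward steps, whose $m$-th downward step ends at $1+C(t_m)-m$. If the walk visits $0$ before its end, both products vanish. Otherwise $I\ge1$ on $[0,T_k)$. Each edge $\{i,i+1\}$ with $i\ge1$ is crossed the same number $n_i$ of times in each direction, so both products equal $\prod_ii^{n_i}$.

For the permanent, match the rows in increasing order. Row $m$ admits $C(t_m)$ columns, and the previous rows have taken $m-1$ of them.
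\end{proof}

Let $0<\eta\le1/2$. Choose a grid $0=s_0<\dots<s_J=T_k$ containing the $t_j$, such that
$$
w_l:=\beta(s_{l+1}-s_l)\le\frac{\eta}{2N^2}\quad(0\le l<J),\qquad J\le N+1+\frac{2N^2\beta T_k}{\eta}.
$$
For vectors indexed by $0\le l<J$, write $\langle h,y\rangle:=\sum h_ly_l$, $\|y\|^2:=\sum w_ly_l^2$ and, when $y\ge0$, $|y|:=\sum w_ly_l$. Define $x_j\in\{1,\dots,J\}$ by $\tau_j\in(s_{x_j-1},s_{x_j}]$. Then $I(s_l)$ is a function of $x=(x_j)_{j\neq j_0}$, namely
$$
Y_l(x):=1-R(s_l)+\#\{j:x_j\le l\}\qquad 0\le l<J.
$$
The functions $SI$ and $I$ have at most $2N$ jumps, each of size at most $N$. Hence
\begin{equation}\label{riemann}
\Big|\beta\int_0^{T_k}SI-\sum_lw_l\big(N-R(s_l)\big)Y_l+\|Y\|^2\Big|\le\eta,\qquad \big|A-|Y|\big|\le\eta .
\end{equation}

We call \emph{permanental weight} a function of the form
$$
x\longmapsto c\,\per\big(\indic{s_{x_j}\le t_m}\big)\prod_{j\ne j_0}a_j(x_j),\qquad c\ge0,\ a_j\ge0 .
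$$
The permanent is linear in each column, so the total mass of such a weight is
\begin{equation}\label{mass}
c\,\per(P_{mj}),\qquad P_{mj}:=\sum_{i:\,s_i\le t_m}a_j(i).
\end{equation}
The class is stable under multiplication by any indicator $\indic{x_j\in E}$. It is also stable under multiplication by $e^{\langle h,Y\rangle}$, which changes $c$ and multiplies $a_j(i)$ by $\exp\sum_{l\ge i}h_l$. In particular,
\begin{equation}\label{nu}
\nu(x):=c_\kappa\exp\Big(-\sum_lw_l\big(N-R(s_l)\big)Y_l(x)\Big)\per\big(\indic{s_{x_j}\le t_m}\big)\prod_{j\ne j_0}\int_{s_{x_j-1}}^{s_{x_j}}f_j(\tau)\,d\tau
\end{equation}
is a permanental weight, and $1\le Y_l\le N$ on its support.

Let $\tilde\Lambda$ be the measure on the histories of the component which gives mass $e^{\|Y(x)\|^2}\nu(x)$ to $x$ and under which, given $x$, the $\tau_j$ are independent with densities proportional to $f_j$ on their cells. By \eqref{complete}, \eqref{riemann} and Lemma \ref{lem:cross}, on this component
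\begin{equation}\label{sandwich}
e^{-\eta}\Lambda\le\tilde\Lambda\le e^{\eta}\Lambda .
\end{equation}

\begin{prop}\label{prop:bern}
Under any permanental weight of total mass one, each $Y_l$ is distributed as a sum of independent Bernoulli variables. Consequently,
$$
E(e^{\theta Y_l})\le\exp\big((e^\theta-1)E(Y_l)\big)\qquad\theta\in\RR.
$$
\end{prop}

\begin{proof}
As $Y_0=1$, let $l\ge1$. Put $p:=R(s_l)$ and $\alpha_j:=\sum_{i\le l}a_j(i)$. The rows with $t_m\le s_l$ are those with $m\le p$. Apply \eqref{mass} after multiplying $a_j(i)$ by $z$ for $i\le l$, and take a factor $z$ out of each of these rows. This gives $E(z^{Y_l-1})=c\per M(z)$, where
$$
M_{mj}(z)=P_{mj}\quad(m\le p),\qquad M_{mj}(z)=z\alpha_j+P_{mj}-\alpha_j\quad(m>p).
$$

Suppose first that all $a_j(i)$ are positive, and divide column $j$ by $\alpha_j$. The first $p$ rows become positive vectors $u_1,\dots,u_p$. The others become $z+v_m$, with $v_{p+1}\le\dots\le v_{d-1}$ coordinatewise. For large $y$, the matrix with successive rows
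$$
v_{p+1},\ \dots,\ v_{d-1},\ yu_1,\ y^2u_2,\ \dots,\ y^pu_p
$$
has nondecreasing columns. Add $z$ to all its entries. By (BHVW), the permanent has only real roots. After division by $y^{p(p+1)/2}$, it converges to $\per M(z)/\prod_j\alpha_j$ as $y\to\infty$. By Hurwitz's theorem, $\per M(z)$ has only real roots. Approximating the $a_j(i)$ by positive numbers and using Hurwitz's theorem again gives the same conclusion in general, since $c\per M(1)=1$.

A probability generating polynomial with real roots is a product of factors $1-p_i+p_iz$ with $p_i\in[0,1]$. The inequality follows from $1+p_i(e^\theta-1)\le\exp(p_i(e^\theta-1))$.
\end{proof}

\subsection{Domination by linear tilts}

This subsection uses nothing about epidemics except the last inequality. Let $\nu$ be a positive function on a finite set $\mathcal X$, and let $Y:\mathcal X\to\{1,\dots,N\}^J$ with $N\ge2$. Let $r\ge1$ be an integer and let $w_l>0$ satisfy $\sum_lw_l\le r$. With the above notation for vectors, define probability measures on $\mathcal X$ by
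$$
\pi(x)\propto e^{\|Y(x)\|^2}\nu(x),\qquad \nu_h(x):=\frac{e^{\langle h,Y(x)\rangle}\nu(x)}{Z(h)}\quad(h\in\RR^J).
$$
Let $\bar m(h)$ be the mean of $Y$ under $\nu_h$, and assume that for all $h$, $l$ and $\theta$,
\begin{equation}\label{poisson}
\log\nu_h(e^{\theta Y_l})\le(e^\theta-1)\,\bar m_l(h).
\end{equation}
An \emph{estimate at $h$} is any vector $m$ such that $|m_l-\bar m_l(h)|\le m_l/(2N)$ for all $l$. Note that then $0<m_l\le2N$.

\begin{thm}\label{thm:dom}
Put $K:=50r$. There is a random procedure which asks for $(Nr)^{O(1)}$ estimates, makes $(JNr)^{O(1)}$ other operations and returns a vector $h$ with the following property. Whichever estimates are supplied, for every $x$ such that $|Y(x)|\le r$,
$$
\PP\big(\pi(x)\le e^K\nu_h(x)\big)\ge\frac{(Nr)^{-9K}}{3JN}.
$$
\end{thm}

\begin{rem}
Describing a Gibbs measure as a mixture of linear tilts is a well-known idea, see e.g.\ \cite{E}. It yields algorithms when the quadratic form has low or approximately low rank \cite{KLR,MRR}. Here the form has full rank, and \eqref{poisson} replaces the rank assumption. The use of a log-likelihood ratio as a potential is modelled on the analysis of multiplicative weights \cite{AHK}.
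\end{rem}

Put $g(y,m):=y\log(y/m)-y+m$ for $y,m>0$. Since $\partial_y^2g=1/y$,
\begin{equation}\label{g}
(y-m)^2\le2\max(y,m)\,g(y,m).
\end{equation}
The procedure starts from $h=0$ and $\Delta=Nr$. It returns $h$ as soon as $\Delta\le K$. Until then, it repeats the following round.
\begin{enumerate}
\item Let $t$ increase through the multiples of $1/(N^2r)$ in $[0,N]$. For each $t$, ask for an estimate $m$ at $h-tw$, and accept $t$ if $|m|\le4r$. At the first acceptance, replace $h$ by $h-tw$ and keep $m$. If no $t$ is accepted, return $h-Nw$.
\item Put $\gamma:=\Delta/K>1$ and make one of three moves, each with probability $1/3$.
\begin{enumerate}
\item Replace $h$ by $(2w_lm_l)_l$ and $\Delta$ by $\Delta/2$.
\item Draw independently an integer $k\ge1$ with probability $2^{-k}$, an index $l$ with probability $w_lm_l/|m|$, and a uniform side (left or right). Among the $y\in\{1,\dots,N\}$ on this side of $m_l$ with $g(y,m_l)\ge(k+1)\gamma$, take the nearest to $m_l$. If there is none, or if $k\ge K$, return $h$. Otherwise add $\log(y/m_l)$ to $h_l$ and replace $\Delta$ by $\Delta-k\gamma$.
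\item Draw $l$ and $y\in\{1,\dots,N\}$ uniformly, add $\log(y/m_l)$ to $h_l$, and return $h$.
\end{enumerate}
\end{enumerate}
Each completed round multiplies $\Delta$ by at most $1-1/K$ and leaves $\Delta\ge1$. There are thus at most $1+K\log N$ rounds, which gives the stated cost.

For the analysis, fix $x$ with $|Y(x)|\le r$, write $\bar y:=Y(x)$, and set
$$
\Psi(h):=\log\frac{\pi(x)}{\nu_h(x)}=\log\frac{\pi(x)}{\nu(x)}-\langle h,\bar y\rangle+\log Z(h).
$$

\begin{lem}\label{lem:moves}
\begin{enumerate}
\item[(i)] For every $c\in\RR^J$, $\Psi\big((2w_lc_l)_l\big)\le\|\bar y-c\|^2$.
\item[(ii)] Let $m$ be an estimate at $h$, and let $y\in\{1,\dots,N\}$ lie in the closed interval with endpoints $m_l$ and $\bar y_l$. Adding $\log(y/m_l)$ to $h_l$ lowers $\Psi$ by at least $g(y,m_l)-1$.
\item[(iii)] If $t$ is the last value tried in Step 1, then $\Psi(h-tw)\le\Psi(h)-rt$.
\end{enumerate}
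\end{lem}

\begin{proof}
(i) For this tilt, $\nu_h=e^{-\|Y-c\|^2}\pi\big/\pi(e^{-\|Y-c\|^2})$, and the denominator is at most $1$.

(ii) Let $\theta:=\log(y/m_l)$, so that $\theta\bar y_l\ge\theta y$. By \eqref{poisson}, the decrease is at least
$$
\theta\bar y_l-(e^\theta-1)\bar m_l(h)\ \ge\ \theta y-(y-m_l)-\frac{|y-m_l|}{2N}\ \ge\ g(y,m_l)-1 .
$$

(iii) Let $\phi(s):=|\bar m(h-sw)|$. Then $-\phi'(s)$ is the variance of $|Y|\in[0,Nr]$ under $\nu_{h-sw}$, so $|\phi'|\le(Nr)^2$. If $s$ is rejected, then $\phi(s)\ge(1-\frac1{2N})4r\ge3r$, and therefore $\phi\ge2r$ on $[s,s+1/(N^2r)]$. For $0\le s<t$ we get $\frac{d}{ds}\Psi(h-sw)=|\bar y|-\phi(s)\le-r$.
\end{proof}

\begin{lem}\label{lem:many}
Let $\gamma>0$, and let $m$ be a positive vector with $|m|\le4r$ and $\|\bar y-m\|^2>25\gamma r$. Set
$$
B_k:=\{l:(k+1)\gamma\le g(\bar y_l,m_l)<(k+2)\gamma\},\qquad p_k:=\frac1{|m|}\sum_{l\in B_k}w_lm_l .
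$$
Then $p_k\ge e^{-3k-3}$ for some $k\ge1$.
\end{lem}

\begin{proof}
If $g(\bar y_l,m_l)<2\gamma$, then $(\bar y_l-m_l)^2\le4\gamma(\bar y_l+m_l)$ by \eqref{g}. Otherwise $l\in B_k$ for some $k\ge1$, and there are two cases. If $\bar y_l>e^{k+3}m_l$, then $g(\bar y_l,m_l)>(k+2)\bar y_l$. So $\bar y_l<\gamma$ and $(\bar y_l-m_l)^2\le\gamma\bar y_l$, and the previous bound still holds. If $\bar y_l\le e^{k+3}m_l$, then \eqref{g} gives $(\bar y_l-m_l)^2\le2(k+2)e^{k+3}\gamma m_l$. Summing with the weights $w_l$,
$$
\|\bar y-m\|^2\le20\gamma r+8\gamma r\sum_{k\ge1}(k+2)e^{k+3}p_k .
$$
If the conclusion failed, the last sum would be at most $\sum_{k\ge1}(k+2)e^{-2k}<1/2$. Then $\|\bar y-m\|^2\le24\gamma r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Call it a success if the returned vector satisfies $\Psi\le K$. We show that from any state $(h,\Delta)$ between rounds with $\Psi(h)\le\Delta$ and $1\le\Delta\le Nr$, success has conditional probability at least $\Delta^{-9K}/(3JN)$. This suffices, because $\Psi(0)\le\|\bar y\|^2\le Nr$ by Lemma \ref{lem:moves}(i).

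We use induction on the maximal number of remaining rounds. The claim is clear if $\Delta\le K$. If Step 1 accepts no $t$, then by Lemma \ref{lem:moves}(iii) it returns a vector with $\Psi\le\Delta-Nr\le0$. Otherwise we enter Step 2 with $\Psi(h)\le\Delta$ and $|m|\le4r$, and we distinguish three cases.

If $g(\bar y_l,m_l)\ge\Delta+1$ for some $l$, then move (c) with this $l$ and $y=\bar y_l$ is a success by Lemma \ref{lem:moves}(ii). It has probability $1/(3JN)$.

If $\|\bar y-m\|^2\le\Delta/2$, then move (a) preserves the inequality $\Psi\le\Delta$ by Lemma \ref{lem:moves}(i). The claim follows from $\frac13(\Delta/2)^{-9K}\ge\Delta^{-9K}$.

In the remaining case, $\|\bar y-m\|^2>\Delta/2=25\gamma r$. Take $k$ from Lemma \ref{lem:many}. Since $g(\bar y_l,m_l)<\Delta+1<(K+1)\gamma$ for all $l$, we have $k<K$. With probability at least $\frac16\,2^{-k}e^{-3k-3}\ge e^{-9k}$, the procedure makes move (b) with this $k$, an index $l\in B_k$, and the side containing $\bar y_l$. As $\bar y_l$ is itself an admissible value of $y$, the chosen $y$ lies between $m_l$ and $\bar y_l$. By Lemma \ref{lem:moves}(ii), $\Psi$ drops by at least $(k+1)\gamma-1\ge k\gamma$, so $\Psi\le\Delta$ is preserved. The claim follows from $e^{-9k}(1-k/K)^{-9K}\ge1$.
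\end{proof}

\section{Applications and algorithms}

\subsection{Computing with permanents}

By (JSV) and \eqref{mass}, the mass of a permanental weight can be approximated in polynomial time, and a search for a perfect matching decides whether it is zero. For the weight \eqref{nu}, this applies to $Z(h)$. It also applies to $\nu_h(x_j\le l)$, which is a ratio of two such masses. Summing over $j$ gives $\bar m_l(h)$ with additive error $1/(4N)$, and this is an estimate at $h$ because $\bar m_l(h)\ge1$.

The conditional probabilities of one coordinate of $x$ given some others are again ratios of masses. Drawing the coordinates in turn, we can therefore sample from $\nu_h$ within total variation distance $\eta'$, in time polynomial in $N$, $J$ and $1/\eta'$. In the same way, one can draw a term of a non-negative permanent with probability nearly proportional to its value.

\begin{cor}\label{cor:tree}
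Consider a splitting tree with $n$ detection times of positive likelihood. Suppose that $e(x)$, $a(x)$ and $H(x,t_j)$ are given for $x\in\{\varnothing,t_1,\dots,t_n,T\}$. In time polynomial in $n$ and $1/\eps$, one can approximate the likelihood to relative error $\eps$ with probability $1-\eps$, and sample from the conditional law of $I(T)$ within total variation distance $\eps$.
\end{cor}

\begin{proof}
For the likelihood, apply (JSV) to Theorem \ref{thm:tree} with $z=1$. For the sample, draw a term of this permanent. Together with $e_z(t_n)$, it is a product of $n+1$ factors of the form $\alpha+\alpha'\xi(z)$ with $\alpha,\alpha'\ge0$, by \eqref{Hz}. Once normalised, such a factor generates a variable which is $0$ with probability $\alpha/(\alpha+\alpha'\xi(1))$, and is otherwise geometric on $\{1,2,\dots\}$ with success probability $1-a(T)$. Draw these variables independently and add them.
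\end{proof}

For phase-type lifetimes, a representation as a mixture of sums of zero-modified geometric variables is due to Ball and Neal \cite{BN2}. Theorem \ref{thm:tree} gives one for all lifetimes, with a mixing law that can be sampled efficiently.

\subsection{Summary statement for the SIR epidemic}

\begin{thm}\label{thm:main}
There are an absolute constant $C$ and a randomised algorithm with the following property. Take any $N$, $\beta$, $f$, $T$ and removal times with $L>0$, any integer $\rho\ge1$ and any $\eps\in(0,1)$, and put $q:=\Pi(A>\rho)$. In at most $(N\rho)^{C\rho}\eps^{-C}$ operations, the algorithm returns
\begin{enumerate}
\item[(i)] a number $\hat L$ such that $(1-q-\eps)L\le\hat L\le(1+\eps)L$ with probability at least $1-\eps$;
\item[(ii)] a history whose law is within total variation distance $q+\eps$ of $\Pi$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eta$ be a small absolute multiple of $\eps$, and put $r:=\rho+1$ and $K:=50r$.

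\emph{Discretisation.} Discard the components with $\beta T_k>\rho$. By Lemma \ref{lem:cross}, $A>\rho$ holds $\Lambda$-almost everywhere on them. For each of the others, build the grid and the weight $\nu$ of Subsection \ref{sub:finite}, and discard the component if $\nu=0$. Let $D\le N^2$ components remain. If $D=0$, then $q=1$ and we return $\hat L=0$ and any history. All grids satisfy $J\le J_*:=N+1+2N^2\rho/\eta$.

Let $\Lambda'$ be the measure equal to $\indic{|Y|\le r}\tilde\Lambda$ on the remaining components and to zero on the others. By \eqref{riemann} and \eqref{sandwich}, every measurable set $E$ of histories satisfies
\begin{equation}\label{close}
(\Pi(E)-q-\eta)L\le\Lambda'(E)\le(1+2\eta)L .
\end{equation}

We first analyse an ideal algorithm, in which all estimates of means are valid, the $Z(h)$ are known exactly, and the $\nu_h$ are sampled exactly.

\emph{The list of tilts.} In each component, $\sum_lw_l=\beta T_k\le r$, and \eqref{poisson} holds by Proposition \ref{prop:bern}. So Theorem \ref{thm:dom} applies on the support of $\nu$. In each component, run its procedure independently
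$$
n_1:=\Big\lceil3J_*N(Nr)^{9K}\log\big(N^2J_*^N/\eta\big)\Big\rceil
$$
times, and call the results $h_1,\dots,h_{n_1}$. There are at most $N^2J_*^N$ pairs $(\kappa,x)$. By a union bound, with probability at least $1-\eta$,
\begin{equation}\label{dominate}
\pi(x)\le e^K\sum_{i=1}^{n_1}\nu_{h_i}(x)\qquad\text{for all $(\kappa,x)$ with }|Y(x)|\le r .
\end{equation}
We condition on lists satisfying \eqref{dominate}.

\emph{Importance sampling.} Let $Q$ be the law of the following history. Choose $\kappa$ and $i$ uniformly, draw $x$ from $\nu_{h_i}$, and draw each $\tau_j$ in its cell with density proportional to $f_j$. Then
$$
G:=\frac{d\Lambda'}{dQ}=\indic{|Y|\le r}\,\frac{Dn_1\,e^{\|Y\|^2}}{\sum_ie^{\langle h_i,Y\rangle}/Z(h_i)} .
$$
Each component has $\tilde\Lambda$-mass at most $2L$, so $e^{\|Y(x)\|^2}\nu(x)\le2L\pi(x)$. By \eqref{dominate}, $G\le BL$ with $B:=2Dn_1e^K$.

Draw $n_2:=\lceil B/\eta^3\rceil$ independent histories $\omega_1,\dots,\omega_{n_2}$ from $Q$, and form the measure $V:=n_2^{-1}\sum_iG(\omega_i)\delta_{\omega_i}$. Return its total mass $\hat L$, and a history drawn from $V/\hat L$ (any history if $\hat L=0$).

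For fixed $E$, the variable $V(E)$ has mean $\Lambda'(E)$ and variance at most $BL\cdot2L/n_2\le2\eta^3L^2$. It is therefore within $\eta L$ of $\Lambda'(E)$ with probability at least $1-2\eta$. Apply this to $E$ and to the whole space, and use \eqref{close}. With probability at least $1-4\eta$,
$$
(1-q-2\eta)L\le\hat L\le(1+3\eta)L\qquad\text{and}\qquad V(E)\ge(\Pi(E)-q-2\eta)L .
$$
So the returned history lies in $E$ with probability at least $\Pi(E)-q-O(\eta)$. As $E$ is arbitrary, (i) and (ii) hold for the ideal algorithm with $O(\eta)$ in place of $\eps$.

\emph{Implementation.} Compute the means, the $Z(h_i)$ within factors $e^{\pm\eta}$, and the samples within distance $\eta/n_2$, as in the previous subsection. Make the total failure probability of the calls to (JSV) at most $\eta$. Replacing each failed call by an exact one couples the real and the ideal algorithm. Outside an event of probability $2\eta$, they have the same lists and samples, and their measures $V$ agree within a factor $e^{\pm\eta}$. All errors remain $O(\eta)$ with absolute constants. Finally, the cost is polynomial in $N$, $r$, $J_*$, $n_1$, $n_2$ and $1/\eta$, hence at most $(N\rho)^{C\rho}\eps^{-C}$.
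\end{proof}

\begin{cor}\label{cor:main}
Fix $b$ and $f$, and let $\beta=b/N$.
\begin{enumerate}
\item[(i)] If $f$ vanishes outside $[0,\zeta^*]$, take $\rho=\lceil b\zeta^*\rceil$. Then $q=0$ for all data, so Theorem \ref{thm:main} is a fully polynomial randomised approximation scheme for $L$ and $\Pi$.
\item[(ii)] If $\mathcal R_0<\infty$, take $\rho=\lfloor\mathcal R_0\rfloor+1$. For data generated by the model, $\EE(q)\le\eps_N$ uniformly in $T$, where $\eps_N\to0$. The convergence is exponentially fast if $\zeta$ has an exponential moment.
\item[(iii)] In the setting of (ii), suppose instead that the data come from any other model, with likelihood $L^*$ and expectation $\EE^*$. Then $\EE^*(qL/L^*)\le\eps_N$.
\end{enumerate}
\end{cor}

\begin{proof}
Give all $N$ individuals their infectious periods $\zeta_1,\dots,\zeta_N$ in advance. Then $A\le\frac bN\sum_i\zeta_i$, which proves (i). Moreover
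$$
\EE(q)=\PP(A>\rho)\le\eps_N:=\PP\Big(\frac bN\sum_i\zeta_i>\rho\Big),
$$
so (ii) follows from the law of large numbers and Chernoff's bound. For (iii), $\EE^*(qL/L^*)$ is at most the integral of $qL$ over all data, which is $\EE(q)$.
\end{proof}

\begin{rem}
Part (iii) is what is needed to compare parameter values. At a wrong value, the part $qL$ of the likelihood that the algorithm may miss is negligible compared with the likelihood at the true value.
\end{rem}

\section{Epidemics with a large infection pressure}

We now show that the cost in Theorem \ref{thm:main} cannot be made polynomial in $\rho$. In this section the data and $\beta$ are rational, $f$ is a rational step function supported in $[0,\zeta^*]$, and time is counted in bit operations.

\begin{thm}\label{thm:hard}
Unless $\mathrm{NP}\subset\mathrm{BPP}$, no randomised algorithm approximates $L$ within a factor $2$, with probability at least $3/4$, in time polynomial in $N$, $\beta N\zeta^*$ and the length of the input.
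\end{thm}

\begin{proof}
We reduce from exact cover by triples, which is NP-complete \cite{GJ}. Given triples $E_1,\dots,E_M$ whose union is $\{1,\dots,3p\}$, the question is whether some of them partition this set. Below, ``poly'' means polynomial in $M$.

\emph{The data.} Put $\beta:=10M^2$, $u:=1000\beta M^5$ and $N:=1+3M+uM$. All $N$ individuals are removed, as follows.
\begin{itemize}
\item For each $i\le M$, there are $u$ \emph{short} individuals, removed at times $3i+\frac1{2u},3i+\frac2{2u},\dots,3i+\frac12$.
\item There are $3M$ \emph{long} individuals, the $j$-th being removed at time $10Mj$. It is given the set of options $O_j:=\{3i-2:j\in E_i\}$ if $j\le3p$, and $O_j:=\{3i-1:1\le i\le M\}$ otherwise.
\item The last individual is removed at $T:=10M(3M+1)$.
\end{itemize}
Let $f$ be proportional to
$$
\frac1\eta\Big(\mathbf 1_{(0,\eta]}+\mathbf 1_{[T-\eta,T+\eta]}+\sum_{j=1}^{3M}\sum_{o\in O_j}\Theta^j\,a_j(o)\,\mathbf 1_{[10Mj-o-\eta,\,10Mj-o]}\Big),
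$$
where $\eta:=10^{-4}/(\beta N^3)$, and the positive rationals $a_j(o)$ and $\Theta$ are chosen below. Note that $\beta N\zeta^*$ is poly.

The only removal time in the support of $f$ is $T$, so the last individual is the initial case. A short individual must be infected within $\eta$ of its removal. The infectious period of long individual $j$ lies in $(0,\eta]$ or in an interval with index $j'\le j$. Call a history \emph{proper} if $j'=j$ for every $j$, that is, if each long individual $j$ is infected in $[o_j,o_j+\eta]$ for some $o_j\in O_j$.

\emph{Proper histories.} Given $o=(o_j)$, put
$$
U_i:=1+\#\{j:o_j\le3i-2\},\qquad V_i:=1+\#\{j:o_j\le3i-1\}.
$$
By Lemma \ref{lem:cross}, the product of the $I(\tau_j-)$ is $(3M)!\prod_iV_i^u$. Outside a set of times of measure at most $N\eta$, we have $I=U_i$ on $[3i-2,3i-1)$ and $I=V_i$ on $[3i-1,3i+1)$. Also $S=0$ after time $3M+1$. Hence, up to an error at most $2\beta N^3\eta$, the exponent $-\beta\int SI$ equals $\beta\sum_i(U_i^2+2V_i^2)$ plus an explicit affine function of $(U,V)$.

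Any affine function of $(U,V)$ is a constant plus a sum of functions of the individual $o_j$. So the $a_j(o)$ can be used to replace it by any other affine function. Let $v_i:=3i+1$. We choose rationals $a_j(o)$ of poly length, not depending on $\Theta$, such that the proper histories with options $o$ have mass $\Gamma e^{\Phi(o)}$ within $1\%$. Here $\Gamma$ does not depend on $o$ and can be computed in polynomial time, and
$$
\Phi(o):=\sum_{i=1}^M\Big[\beta(U_i-v_{i-1})(U_i-v_i)+2\beta(V_i-v_i)^2-\frac u{v_i}\,g(v_i,V_i)\Big].
$$

If $V_i\ne v_i$ for some $i$, then \eqref{g} gives $\Phi(o)\le27\beta M^3-u/(32M^2)\le-2\beta$. If $V_i=v_i$ for all $i$, then $U_i-v_{i-1}\in\{0,1,2,3\}$ is the number of elements that chose the triple $E_i$. In that case $\Phi(o)=0$ if all these numbers are $0$ or $3$, which yields an exact cover, and $\Phi(o)\le-2\beta$ otherwise. Conversely, an exact cover gives an $o$ with $\Phi(o)=0$, by sending three of the individuals $j>3p$ to each unused triple. There are at most $M^{3M}$ choices of $o$. So $\sum_oe^{\Phi(o)}$ is at least $1$ if an exact cover exists, and at most $M^{3M}e^{-2\beta}\le0.01$ if not.

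\emph{Other histories.} The constant $\Gamma$ contains the factor $\Theta^{1+\dots+3M}$, whereas a history that is not proper carries a smaller power of $\Theta$. The normalising constant of $f$ is common to both, and all other factors are bounded independently of $\Theta$. The mass of these histories is thus at most $\Gamma e^{\mathrm{poly}}/\Theta$. This is below $0.005\,\Gamma$ for a suitable integer $\Theta$ of poly length.

We conclude that $L\ge0.9\,\Gamma$ if an exact cover exists, and $L\le0.02\,\Gamma$ otherwise. An approximation within a factor $2$ tells the two cases apart.
\end{proof}

\end{document}
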